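\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\XS{{\mathfrak X}}
\newcommand\fm{{\mathfrak m}}
\newcommand\cG{{\mathcal G}}
\newcommand\cF{{\mathcal F}}
\newcommand\cY{{\mathcal Y}}
\newcommand\cS{{\mathcal S}}
\newcommand\cR{{\mathcal R}}
\newcommand\la{\lambda}
\newcommand\ssm{\smallsetminus}
\newcommand\wt{\widetilde}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\HH}{H}

\begin{document}

\title[The cohomology of isotropic Schubert varieties]
{Theta and eta polynomials and the cohomology of isotropic Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


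\begin{abstract}
We give generators, over the integers, for the kernel of the map from the ring of double Schubert polynomials of type B, C, or D to the equivariant cohomology of an arbitrary Schubert variety. In each type, and over $\Z$ or any field, we determine up to a constant factor how many relations are needed in the worst case. For symplectic Schubert varieties defined by one rank condition, we find the exact number over $\Z$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be one of the groups $\Sp_{2n}$, $\SO_{2n+1}$, $\SO_{2n}$, with Weyl group $W_n$. The double Schubert polynomials of Ikeda, Mihalcea, and Naruse \cite{IMN}, which extend those of Billey and Haiman \cite{BH}, lie in a ring $R_n$ equipped with a surjection $\pi_n:R_n\to\HH^*_T(G/B)$. Tamvakis \cite{T} found Weyl group invariants which generate $\Ker\pi_n$. His theorem holds over $\Z$ in type C, and after inverting $2$ in the orthogonal types.

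We replace $G/B$ by any Schubert variety $\Omega^w$, of dimension $\ell(w)$, and study the kernel $I_w$ of
\[
\pi_w:R_n\to\HH^*_T(\Omega^w)
\]
with integer coefficients in all three types. The ideal in \cite{T} is the one for the longest element $w_0$. If $\Bbbk$ is $\Z$ or a field, let $N_\Bbbk(w)$ be the least number of homogeneous relations that must be added to $\Ker\pi_n$ to generate $I_w$ over $\Bbbk$.

We recall the published results in type A first. Akyildiz, Lascoux, and Pragacz \cite{ALP} showed that the kernel of $\HH^*(G/B)\to\HH^*(\Omega^w)$ is generated by Grassmannian Schubert classes. Reiner, Woo, and Yong \cite{RWY} wrote it as a sum of ideals attached to single rank conditions and gave shorter lists of generators for these. St.~Dizier and Yong \cite{SY} proved that those lists are minimal, so that on the order of $(\sqrt2)^n/\sqrt n$ relations can be necessary. In the other types, generation by Grassmannian classes is proved in characteristic zero in \cite[Thm.\ 1.1]{RWY}, and the relevant rank conditions in types B and C were found by Anderson \cite{A}. The general bound on the number of relations given in \cite{RWY} has order $3^n$ in types B, C, and D.

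Our first result (Theorem \ref{genthm}) is that $I_w$ is generated over $\Z$ by the double theta or eta polynomials whose partition is not below $w$, but falls below $w$ when its last row is deleted. For $w=w_0$ only the one-row polynomials of level $n$ occur. This recovers the type C theorem of \cite{T} and removes the restriction on coefficients in types B and D.

These generators need not be minimal, and most of the paper concerns the true number of relations. Suppose that $G=\Sp_{2n}$ and that $\Omega^w$ is defined by one condition $\dim(E_m\cap F')>m-k$, where $\dim F'=n-b$. After replacing $w$ by $w^{-1}$ if necessary, we have $|b|\le n-m$. We prove (Theorem \ref{exactthm}) that
\begin{equation}
\label{exact}
N_\Z(w)=[x^k]\,(1+2x+2x^2)^{\beta}(1+x)^{m-2\beta},\quad
\beta:=\min(\max(b,0),\lfloor m/2\rfloor).
\end{equation}
This is the symplectic counterpart of the count in \cite{SY}. Our main result (Theorem \ref{mainthm}) is the optimal bound for arbitrary $w$, in every type and for all $\Bbbk$:
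\begin{equation}
\label{main}
\max_{w\in W_n}N_\Bbbk(w)\asymp\frac{\gamma^n}{\sqrt n},\qquad
\gamma=\begin{cases}
2 & \text{in type C, if $2\notin\Bbbk^\times$},\\
\sqrt3 & \text{in types B and D, if $2\notin\Bbbk^\times$},\\
\sqrt[3]{5} & \text{in types B, C, and D, if $2\in\Bbbk^\times$}.
\end{cases}
\end{equation}
The constants implied by $\asymp$ and $\ll$ are absolute throughout. In particular, inverting $2$ reduces the worst-case number of relations by an exponential factor. We do not obtain a formula for $N_\Bbbk(w)$ valid for every individual $w$.

For the upper bounds we push classes forward from flag bundles, a method used by Pragacz \cite{P} to generate the ideals of classes supported on determinantal loci. We refine it by filtering according to the intersection with an auxiliary maximal isotropic subspace. The resulting pieces are quotients of explicit rings whose size obeys a short recursion. The lower bounds come from localization at subgroups of $T$.

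Section \ref{kernel} contains the generators of $I_w$. Sections \ref{rank} and \ref{upper} give upper bounds for a single rank condition, and Section \ref{lower} gives lower bounds. We deduce (\ref{exact}) and (\ref{main}) in Section \ref{number}.

\section{The kernel of the map $\pi_w$}
\label{kernel}

\subsection{Preliminaries}
\label{prelims}
We write elements of $W_\infty=\cup_nW_n$ as signed permutations $u=(u_1,u_2,\ldots)$. In type D the number of negative entries is even, and $n\ge2$. Let $W^{(n)}$ be the set of $u$ with $u_{n+1}<u_{n+2}<\cdots$. The ring $R_n$ is $\Gamma[X_n,Y_n]$ in type C and $\Gamma'[X_n,Y_n]$ in types B and D. Here $\Gamma$ and $\Gamma'$ are the rings of Schur $Q$- and $P$-functions, $X_n=(x_1,\ldots,x_n)$, and $Y_n=(y_1,\ldots,y_n)$.

Let $\XS_u\in R_n$ be the double Schubert polynomial of $u$, with $x_j=y_j=0$ for $j>n$. We use the following facts from \cite{IMN} and \cite[\S\S2, 5]{T}. The $\XS_u$ with $u\in W^{(n)}$ are a homogeneous $\Z[Y_n]$-basis of $R_n$. The map $\pi_n$ sends $\XS_u$ to the class of the Schubert variety $\Omega_u$ of codimension $\ell(u)$ if $u\in W_n$, and to zero for all other $u\in W_\infty$. The involution $x_i\leftrightarrow-y_i$ sends $\XS_u$ to $\XS_{u^{-1}}$.

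The variety $\Omega^w$ is the Schubert variety opposite to $\Omega_w$. Hence $I_w$ is the $\Z[Y_n]$-span of the $\XS_u$ with $u\in W^{(n)}$ and $u\not\le w$ in the Bruhat order.

Let $\sigma_u$ denote the image of $\XS_u$ in $R_n/(Y_n)$, or in $\HH^*(G/B)$. If $U$ is an upper set in $W^{(n)}$ or $W_n$, then the $\sigma_u$ with $u\in U$ span an ideal $J(U)$ of the corresponding ring. In any graded ring, $\fm$ is the ideal of elements of positive degree. For $U\subset W_n$, let $\mu_\Bbbk(U)$ be the least number of homogeneous generators of $J(U)\otimes\Bbbk$. By the graded Nakayama lemma, it depends only on the graded group $J(U)/\fm J(U)$, and it does not change if we pass to equivariant cohomology. It follows that
\begin{equation}
\label{inverse}
N_\Bbbk(w)=\mu_\Bbbk(\{u\in W_n\mid u\not\le w\})\quad\text{and}\quad
\mu_\Bbbk(U)=\mu_\Bbbk(U^{-1}).
\end{equation}

\subsection{Generators for $I_w$}
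An element is \emph{Grassmannian} if it has exactly one descent. Those with descent at $a$ correspond to nonempty $a$-strict partitions $\la$ \cite{BKT1,BKT2}. In type D these partitions are typed, except at the two spin nodes, where we use strict partitions. The associated $\XS_u$ are the double theta and eta polynomials, divided by a power of $2$ in type B. Let $u^-$ correspond to the partition $\la^-$ obtained by deleting the last row of $\la$. In type D, the type is kept if a part equal to $a$ remains.

Let $e_\la$ be the product of the one-row classes $\sigma_{\la_i}$, where in type D the factors with $\la_i=a$ have the type of $\la$. We need two triangularity properties for the dominance order, found in \cite[\S5]{BKT1}, \cite[\S5]{BKT2}, and \cite[III.8]{M}. First, $\sigma_\la-e_\la$ is a linear combination of the $e_\nu$ with $\nu$ strictly dominating $\la$. Second, any product of one-row classes whose degrees form a partition $\nu$ is a linear combination of Schubert classes whose partitions dominate $\nu$.

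\begin{lemma}
\label{parlem}
Let $U$ be an upper set in $W^{(n)}$ or $W_n$ with $1\notin U$. Suppose that $UW'=U$ for a standard parabolic subgroup $W'\subset W_n$.

\smallskip\noindent
{\em (a)} The ideal $J(U)$ is generated by the $\sigma_u$ with $u\in U$ minimal in $uW'$.

\smallskip\noindent
{\em (b)} Suppose that the minimal coset representatives other than $1$ are the Grassmannian elements with descent at $a$. Then the $\sigma_u$ in {\em (a)} with $u^-\notin U$ suffice.
\end{lemma}
\begin{proof}
Part (a) is proved as in \cite{RWY}. Factor each element as $u=u'u''$, with $u'$ minimal in $uW'$. By \cite[Lemma 2.2]{RWY}, the difference $\sigma_{u'}\sigma_{u''}-\sigma_u$ is a combination of classes $\sigma_v$ with $\ell(v)=\ell(u)$ and $v'>u'$. Its coefficients are integers, so descending induction on $\ell(u')$ applies.

For (b), let $u$ correspond to $\la$, and let $\tau$ be the last factor of $e_\la$. Adding a fixed part to two partitions preserves strict dominance. Triangularity therefore shows that $\sigma_{u^-}\tau-\sigma_u$ is a combination, necessarily integral, of classes whose partitions strictly dominate $\la$. If $u^-\in U$, all of these classes are indexed by elements of $U$. We conclude by induction on $|\la|$ and descending induction on dominance.
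\end{proof}

\begin{thm}
\label{genthm}
In types {\em B}, {\em C}, and {\em D}, and for any $w\in W_n$, the ideal $I_w$ in the presentation $\HH^*_T(\Omega^w,\Z)\cong R_n/I_w$ is generated by the following $\XS_u$:
\begin{enumerate}
\item[(i)] those where $u$ is Grassmannian with descent at $n$ and has one row;
\item[(ii)] those where $u\in W_n$ is Grassmannian, its descent is not a descent of $w$, $u\not\le w$, and $u^-\le w$.
\end{enumerate}
\end{thm}
\begin{proof}
These elements lie in $I_w$, which is a direct summand of the $\Z[Y_n]$-module $R_n$. By Nakayama's lemma we may set $Y_n=0$. Lemma \ref{parlem}, with $U=W^{(n)}\ssm W_n$ and $W'=W_n$, shows that the elements (i) generate $\Ker\pi_n$. We may thus work in $\HH^*(G/B)$.

For a simple reflection $s$, let $W_s\subset W_n$ be generated by the other simple reflections. Let $U_s$ be the union of the cosets $uW_s$ whose minimal element is not below $w$. Deodhar's criterion \cite[Thm.\ 2.6.1]{BB} says that $\{u\mid u\not\le w\}$ is the union of the $U_s$ with $ws>w$. Apply Lemma \ref{parlem} to each of them.
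\end{proof}

\begin{remark}
Any homogeneous elements of $I_w$ with the same values at $Y_n=0$ also generate $I_w$. For $w=w_0$ in type C, this gives the generators ${}^nc^n_p$ of \cite{T}. The type D generators of \cite{T} do not suffice over $\Z$: only one of them survives modulo $(2,X_n,Y_n)$, while $\Gamma'/2\Gamma'$ is a polynomial ring in infinitely many variables. Integral presentations of $\HH^*_T(G/B)$ in the orthogonal types are known in other forms \cite{FIM}.
\end{remark}

\section{The ideal of a rank condition}
\label{rank}

\subsection{Preliminaries}
Fix integers with $|b|\le a<n$, put $m:=n-a$, and let $1\le k\le m$. Let $\cG$ be the Grassmannian of isotropic $m$-planes $E$ in the standard representation $V$ of $G$. Let $F$ be the member of the reference flag which is isotropic of dimension $n+b$ if $b\le0$, and coisotropic of codimension $n-b$ if $b>0$. In type D we allow either component for $\cG$ when $a=0$, and either family for $F$ when $b=0$.

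Let $\kappa(u)$ be the generic value of $\dim(E\cap F)$ on $\Omega_u$. Except possibly when $b=0$ in type D, we have
\begin{equation}
\label{kappa}
\kappa(u)=\begin{cases}\#\{i>a\mid u_i\le b\}&\text{if $b\ge0$},\\
\#\{i>a\mid u_i<b\}&\text{if $b<0$}.\end{cases}
\end{equation}
Set $\mu_\Bbbk(k,a,b):=\mu_\Bbbk(\{u\mid\kappa(u)\ge k\})$. We identify cohomology with Chow groups, and let $J=J_k(a,b)\subset\HH^*(\cG)$ be the ideal of classes supported where $\dim(E\cap F)\ge k$. By Lemma \ref{parlem}(a), the number of generators of $J$ is an upper bound for $\mu_\Bbbk(k,a,b)$.

Let $\Lambda$ be a maximal isotropic member of the reference flag, comparable with $F$. Put $F_0:=\Lambda\cap F$, which has dimension $n-d$ with $d:=\max(-b,0)$. Let $J^j\subset J$ consist of the classes supported where
\begin{equation}
\label{locus}
\dim(E\cap F)\ge k\quad\text{and}\quad\dim(E\cap F_0)\ge j.
\end{equation}
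Thus $J^{k+1}=J_{k+1}(a,-d)$. In the rest of this section, $j$ ranges over $[0,k]$ if $b>0$. If $b\le0$, then $J=J^k$ and we use only $j=k$.

Let $\rho_j:\cF_j\to\cG$ be the bundle of flags $L\subset K\subset E$ with $\dim L=j$ and $\dim K=k$. Let $\cY_j\subset\cF_j$ be the smooth subvariety where $L\subset F_0$. Denote the Chern roots of $L^*$ by $z_1,\ldots,z_j$, and those of $(K/L)^*$ by $z_{j+1},\ldots,z_k$. Let $\cS_j$ be the polynomial ring generated by the coefficients of
\[
A(t):=\prod_{s\le j}(t-z_s)\quad\text{and}\quad C(t):=\prod_{s>j}(t-z_s).
\]
Define $\Psi_j:\cS_j\to\HH^*(\cG)$ by
\[
\Psi_j(g):=\rho_{j*}\bigl([\cY_j]\,(z_{j+1}\cdots z_k)^{n-b}\,g\bigr).
\]
For $r\ge0$, define
\[
P_r:=\sum_{s\le j}z_s^r\prod_{s'\le j,\ s'\ne s}\frac{z_s+z_{s'}}{z_s-z_{s'}}\in\cS_j.
\]
Partial fractions give
\begin{equation}
\label{Pgen}
\prod_{s\le j}\frac{t+z_s}{t-z_s}=1+2\sum_{r\ge1}P_r\,t^{-r}
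\quad\text{and}\quad P_0=\frac{1-(-1)^j}{2}.
\end{equation}

\subsection{Generators}

\begin{lemma}
\label{genlem}
The ideal $J^j$ is generated by the images of $\Psi_j,\ldots,\Psi_k$.
\end{lemma}
\begin{proof}
Let $\wt Z^j$ be the variety of pairs $(K,E)$ with $K\subset E\cap F$ of dimension $k$ and $\dim(K\cap F_0)\ge j$. Its projection to the locus (\ref{locus}) is proper, and surjective on points over every field. The projection is therefore surjective on Chow groups.

On $\cY_j$, the class $(z_{j+1}\cdots z_k)^{n-b}$ is the top Chern class of $\mathrm{Hom}(K/L,V/F)$. Localize it on the zero scheme of the natural section \cite[\S14.1]{F}, multiply by elements of $\HH^*(\cG)\otimes\cS_j$, and push forward to $\wt Z^j$. By excision and descending induction on $j$, it suffices to show that the resulting classes span the Chow group of $\wt Z^j\ssm\wt Z^{j+1}$.

Forgetting $E$ is a Zariski locally trivial fibration. Its fiber is a smooth Schubert variety in $\cG$, so $\HH^*(\cG)$ surjects onto the cohomology of the fiber. By the Leray--Hirsch argument, we may therefore forget $E$. If $b\le0$, we are left with the Grassmannian of $k$-planes in $F$, whose Chow ring is a quotient of $\cS_k$.

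Suppose that $b>0$. The isotropic $K$ with $\dim(K\cap\Lambda)=j$ form an orbit of the stabilizer of $\Lambda$. The map
\[
K\mapsto(L,N):=(K\cap\Lambda,\ K^\perp\cap\Lambda)
\]
makes this orbit an iterated affine bundle over a two-step flag variety of $\Lambda$. The form on $V$ identifies $(K/L)^*$ with $\Lambda/N$, and our section with the map $F^\perp\to\Lambda/N$. The latter vanishes transversally along $\{(L,N)\mid F^\perp\subset N\}$. This locus is empty or is a Grassmann bundle over a Grassmannian, and its Chow ring is generated by the Chern classes of $L$ and $\Lambda/N$.
\end{proof}

\subsection{Relations}
The \emph{ideal of} a divisibility condition between monic polynomials is the one generated by the coefficients of the remainder. Since $AC$ divides $\sum_ic_i(E)t^{m-i}$ on $\cF_j$,
\begin{equation}
\label{divrel}
\text{$\Psi_j$ maps the ideal of $AC\mid t^m$ into $\fm J^j$.}
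\end{equation}

The other relations come from one identity. Consider the variety of pairs $(L',\ell)$, where $L'\subset\Lambda$ has a fixed dimension and $\ell$ is an isotropic line in $V':=L'^\perp/L'$. Put $\Lambda':=\Lambda/L'$ and $z:=c_1(\ell^*)$. Then
\begin{equation}
\label{euler}
c_{\mathrm{top}}(\ell^*\otimes\Lambda'^*)=\varepsilon\,[\ell\subset\Lambda'],
\end{equation}
where $\varepsilon=1$, $2$, $2z$ in types C, B, D, respectively. Indeed, the left side is the restriction of the class of $\mathbb P(\Lambda'^\perp)$ in $\mathbb P(V')$. This proves the type C case. In type B, the quadric meets $\mathbb P(\Lambda'^\perp)$ in twice $\mathbb P(\Lambda')$. In type D, the quadric has class $2z$ and contains $\mathbb P(\Lambda')=\mathbb P(\Lambda'^\perp)$.

\begin{lemma}
\label{exchlem}
Suppose that $b>0$ and $1\le j\le k$, and let $g\in\cS_j$.

\smallskip\noindent
{\em (a)} The map $\Psi_{j-1}$ sends the ideal of $C\mid t^b$ into the image of $\Psi_j$.

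\smallskip\noindent
{\em (b)} In type {\em C}, $\Psi_j(P_rg)$ lies in the image of $\Psi_{j-1}$ for all $r\ge0$. If also $r\ge m-b$, then it lies in $\fm J$.

\smallskip\noindent
{\em (c)} In types {\em B} and {\em D}, $2\Psi_j(P_rg)$ lies in the image of $\Psi_{j-1}$ for all $r\ge1$.
\end{lemma}
\begin{proof}
We work on the bundle of flags $L'\subset L\subset K\subset E$ of dimensions $j-1,j,k$, so that $z_j=c_1((L/L')^*)$. Since $\Lambda$ is trivial, (\ref{euler}) gives
\begin{equation}
\label{exch}
[\cY_{j-1}]\,(z_j\cdots z_k)^{n-b}\,z_j^b
=\varepsilon\,[\cY_j]\,(z_{j+1}\cdots z_k)^{n-b}\prod_{s<j}(z_j+z_s).
\end{equation}
We multiply (\ref{exch}) by a polynomial in the $z_s$, and push the left side to $\cG$ through $\cF_{j-1}$ and the right side through $\cF_j$. The common value lies in the images of both $\Psi_{j-1}$ and $\Psi_j$.

First use the multiplier $z_j^eg'$, with $e\ge0$ and $g'\in\cS_{j-1}$, and put $i:=k-j+1$. The left side gives $\Psi_{j-1}(h_{b+e-i+1}(z_j,\ldots,z_k)\,g')$. These complete symmetric polynomials generate the ideal of $C\mid t^b$, which proves (a).

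Next use the multiplier $z_j^rg$. The push-forward of $z_j^r\prod_{s<j}(z_j+z_s)$ to $\cF_j$ is $\pm P_r$. This proves (c) and the first part of (b). If $b+r\ge m$, then $z_j^{b+r}\in\fm[z_j]$, because $z_j$ is a Chern root of $E^*$. In that case the left side gives an element of $\fm J$.
\end{proof}

\begin{lemma}
\label{orthlem}
In types {\em B} and {\em D}, we have $\Psi_j(P_rg)\in J^{j+1}+\fm J^j$ for all $g\in\cS_j$ and $r>a+d$.
\end{lemma}
\begin{proof}
Consider $\mathbb P(E/L)\to\cY_j$, with tautological line $\ell$ and $z=c_1(\ell^*)$. The cohomology of these varieties is torsion free. We have $z^d[\ell\subset\Lambda/L]=[\ell\subset F_0/L]$. By (\ref{euler}), for $e\ge d$ the class $\frac12z^ec_{\mathrm{top}}(\ell^*\otimes(\Lambda/L)^*)$ is integral and supported where $\ell\subset F_0/L$. Take $e=r-a-1$. By (\ref{Pgen}), the push-forward of this class to $\cY_j$ is
\[
\tfrac12c_r\bigl((\Lambda/L)^*-E/L\bigr)=\tfrac12c_r(-E)+\sum_{i=1}^r(-1)^iP_i\,c_{r-i}(-E).
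\]
It is supported where $\dim(E\cap F_0)>j$. The same computation with $L=0$ shows that $\frac12c_r(-E)$ is an integral class on $\cG$. Multiply by $g$ and by the localized top Chern class from Lemma \ref{genlem}, and push forward to $\cG$. We obtain an element of $J^{j+1}$ which is congruent to $\pm\Psi_j(P_rg)$ modulo $\fm J^j$.
\end{proof}

\section{Upper bounds}
\label{upper}

\subsection{The rings $\cR_{j,i}(m,b,p)$}
In this subsection $m,b,p$ are arbitrary nonnegative integers. Let $\cR_{j,i}(m,b,p)$ be the graded ring generated by the coefficients of monic polynomials $A$ and $C$, of degrees $j$ and $i$, subject to
\[
AC\mid t^m,\qquad C\mid t^b,\qquad P_r=0\ \text{ for all $r\ge p$}.
\]
As before, the $P_r$ are formed from the roots of $A$. Let $\nu_{j,i}$ be the least number of homogeneous elements which span this ring over $\Z$, and define
\[
\Phi(m,b,p):=\sum_{j,i}\nu_{j,i}\,x^{j+i}.
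\]
We write $\preceq$ for coefficientwise inequality, and put $q:=1+2x+2x^2$.

If $b>m$, replacing $b$ by $m$ does not change the ring. If $b\le m$, the two divisibility conditions define the cohomology of a Grassmann bundle over a Grassmannian, of rank $\binom bi\binom{m-i}j$. Hence
\begin{equation}
\label{trivial}
\Phi(m,b,p)\preceq(1+2x)^b(1+x)^{m-b}\qquad(b\le m).
\end{equation}

Suppose that $p\le1$. Then (\ref{Pgen}) shows that $A$ is even or odd, according to the parity of $j$. If $p=0$, the ring is zero for odd $j$. An even polynomial $A=A'(t^2)$ divides $t^m$ exactly when $A'(t)$ divides $t^{\lfloor m/2\rfloor}$. Thus $\cR_{2r,i}(m,m,p)$ is spanned by $\binom{\lfloor m/2\rfloor}r\binom{m-2r}i$ elements. An odd $A$ is $t$ times an even polynomial. We obtain
\begin{equation}
\label{even}
\Phi(m,m,0)\preceq q_m\quad\text{and}\quad\Phi(m,m,1)\preceq q_m+xq_{m-1}\qquad(m\ge1),
\end{equation}
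where $q_m:=q^{\lfloor m/2\rfloor}(1+x)^{m-2\lfloor m/2\rfloor}$.

\begin{lemma}
\label{reclem}
Suppose that $m>p\ge1$ and $m>b$. Then
\[
\Phi(m,b,p)\preceq x\,\Phi(m-1,b,p)+
\begin{cases}(1+x)\,\Phi(m-2,b-1,p-1)&\text{if $b\ge1$},\\
\Phi(m-2,0,p)&\text{if $b=0$}.\end{cases}
\]
\end{lemma}
\begin{proof}
Over $\cR:=\cR_{j,i}(m,b,p)$, write $t^m=ACQ$ and $t^b=CD$. A subscript $s$ on one of these polynomials denotes its coefficient of $t^s$. We claim that
\begin{equation}
\label{annih}
A_0P_{p-1}=A_0Q_0=A_0C_0Q_1=0.
\end{equation}
The first relation follows from the identity $\sum_sA_sP_{p-1+s}=0$, and the second from $AQ=t^{m-b}D$.

For the third, let $A^\circ$ be the sum of the terms of $A$ whose degree has parity opposite to $j$. Equation (\ref{Pgen}) says that $A^\circ/A=-\sum_{r\ge1}P_rt^{-r}$. Hence $A^\circ CQ=t^mA^\circ/A$ is divisible by $t^{m-p+1}$, and in particular by $t^2$. So is $ACQ$. The even part of $A$ is $A^\circ$ or $A-A^\circ$, so $A_0CQ\equiv0\pmod{t^2}$. The coefficient of $t$, together with $A_0Q_0=0$, gives the third relation.

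Now consider the filtration $\cR\supset A_0\cR\supset A_0C_0\cR\supset0$. Dividing $A$ by $t$ shows that $\cR/A_0\cR$ is a quotient of $\cR_{j-1,i}(m-1,b,p)$. If $b\ge1$, then $C_0D_0=0$. By (\ref{annih}), the other two pieces are then cyclic modules over
\[
\cR/(P_{p-1},Q_0,C_0)\quad\text{and}\quad\cR/(P_{p-1},Q_0,Q_1,D_0).
\]
These rings are quotients of $\cR_{j,i-1}(m-2,b-1,p-1)$ and $\cR_{j,i}(m-2,b-1,p-1)$, respectively. If $b=0$, then $C=1$, and $A_0\cR$ is a cyclic module over $\cR/(Q_0,Q_1)$. The latter is a quotient of $\cR_{j,0}(m-2,0,p)$. Throughout, a ring with a negative subscript is zero.
\end{proof}

\begin{lemma}
\label{sollem}
{\em (a)} If $0\le e\le b\le p$, then
\[
\Phi(p+e,b,p)\preceq q^e(1+2x)^{b-e}(1+x)^{p-b}.
\]
{\em (b)} If $b<p$, then $\Phi(m,b,p)$ is bounded coefficientwise by a sum of polynomials $x^r(1+x)^{s}(1+2x)^{s'}$ with $s+s'\ge\min(b,m)$, whose total value at $x=1$ is at most
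\[
\omega(m,b,p):=(5/3)^m(3/2)^b(6/5)^p.
\]
\end{lemma}
\begin{proof}
Part (a) is (\ref{trivial}) when $e=0$. It follows in general by induction on $e$, using Lemma \ref{reclem} and the identity $x(1+2x)+(1+x)=q$.

If $m\le p$, then (b) follows from (\ref{trivial}), because $2^m\le(5/3)^m(6/5)^p$. For $m>p$ we use Lemma \ref{reclem} and induction on $m$. Each time $b$ drops by one, a factor $1+x$ appears, so the condition on $s+s'$ persists. The two terms of the recursion contribute at most $\frac35\omega$ and $\frac25\omega$ if $b\ge1$. They contribute at most $\frac35\omega$ and $\frac9{25}\omega$ if $b=0$.
\end{proof}

\subsection{The number of generators of $J_k(a,b)$}
We return to the notation of Section \ref{rank}. Let $f$ be a product of $h\ge1$ factors, each equal to $1+x$, $1+2x$, or $q$. By the local limit theorem,
\begin{equation}
\label{llt}
\max_k\,[x^k]f\asymp f(1)/\sqrt h.
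\end{equation}

\begin{prop}
\label{upperprop}
{\em (a)} In type {\em C}, we have $\mu_\Z(k,a,b)\le[x^k]\,q^\beta(1+x)^{m-2\beta}$, with $\beta$ as in {\em (\ref{exact})}.

\smallskip\noindent
{\em (b)} In types {\em B} and {\em D}, we have $\mu_\Z(k,a,b)\ll(5/3)^n$ if $b\le0$. If $b>0$, then
\begin{align}
\label{bound1}
\mu_\Z(k,a,b)&\ll(5/3)^n+\frac{(5/3)^m(9/5)^a(2/3)^{a-b}}{\sqrt{\min(b,m)}},\\
\label{bound2}
\mu_\Bbbk(k,a,b)&\ll\theta^m/\sqrt m,
\end{align}
where $\theta=\sqrt5$ if $2\in\Bbbk^\times$, and $\theta=3$ otherwise.
\end{prop}
\begin{proof}
By Lemma \ref{genlem}, the group $M:=J/\fm J$ is spanned by the images of the $\Psi_j$. Let $M_{\ge j}$ and $M_{\le j}$ be the sums of these images over the indicated indices. Each successive quotient of either filtration is a quotient of $\cS_j$ in which the ideal of $AC\mid t^m$ vanishes, by (\ref{divrel}).

(a) If $b\le0$, only $j=k$ occurs, and we get the bound $\binom mk$. If $0<b\le m/2$, Lemma \ref{exchlem}(a),(b) shows that $M_{\ge j}/M_{\ge j+1}$ is a quotient of $\cR_{j,k-j}(m,b,m-b)$. Apply Lemma \ref{sollem}(a) with $e=b$. If $b>m/2$, Lemma \ref{exchlem}(b) shows that $M_{\le j}/M_{\le j-1}$ is a quotient of $\cR_{j,k-j}(m,m,0)$. Apply (\ref{even}).

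(b) Suppose that $b\le0$. By Lemma \ref{orthlem}, the group $J/(J_{k+1}(a,b)+\fm J)$ is a quotient of $\cR_{k,0}(m,0,a-b+1)$. We sum these bounds over $k,k+1,\ldots,m$. By Lemma \ref{sollem}(b), the number of generators of $J$ is at most $(5/3)^m(6/5)^{2a+1}\ll(5/3)^n$.

Suppose that $b>0$. By Lemmas \ref{genlem}, \ref{exchlem}(a), and \ref{orthlem}, the group $J^j/(J^{j+1}+\fm J^j)$ is a quotient of $\cR_{j,k-j}(m,b,a+1)$ for $0\le j\le k$. The remaining ideal $J^{k+1}=J_{k+1}(a,0)$ was just treated. Lemma \ref{sollem}(b) and (\ref{llt}) now give (\ref{bound1}).

Relation (\ref{divrel}) alone bounds $\mu_\Z(k,a,b)$ by $[x^k](1+2x)^m$. If $2\in\Bbbk^\times$, Lemma \ref{exchlem}(c) shows that $(M_{\le j}/M_{\le j-1})\otimes\Bbbk$ is a quotient of $\cR_{j,k-j}(m,m,1)\otimes\Bbbk$. Both cases of (\ref{bound2}) follow, using (\ref{even}) and (\ref{llt}).
\end{proof}

\section{Lower bounds}
\label{lower}

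\subsection{Restriction to centralizers}
Let $\Bbbk$ be a field. Let $\kappa$ be any order-preserving function, with nonnegative integer values, on the Weyl group of a reductive group $G$. Put $J_k:=J(\{u\mid\kappa(u)\ge k\})$ and
\[
\Pi_\Bbbk(\kappa):=\sum_k\dim_\Bbbk\bigl(J_k/(J_{k+1}+\fm J_k)\otimes\Bbbk\bigr)\,x^k.
\]
The coefficient of $x^k$ is a lower bound for the number of generators of $J_k$, over $\Bbbk$ or over $\Z$. We have $\Pi_\Bbbk(\kappa)\succeq\Pi_\Q(\kappa)$. If $G$ is a product and $\kappa$ is a sum of functions on the factors, then $\Pi_\Bbbk(\kappa)$ is the product of their polynomials, by the K\"unneth formula.

\begin{lemma}
\label{loclem}
Let $S\subset T$ be a subtorus and $\Bbbk=\Q$, or let $S\subset T$ be an elementary abelian $2$-group and $\Bbbk=\mathbb F_2$. Let $G'$ be the identity component of the centralizer of $S$, and let $\kappa'$ be the restriction of $\kappa$ to the Weyl group of $G'$. Then $\Pi_\Bbbk(\kappa)\succeq\Pi_\Bbbk(\kappa')$.
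\end{lemma}
\begin{proof}
We use coefficients in $\Bbbk$. Let $Z_k$ be the closed union of the cells $BuB/B$ with $\kappa(u)<k$. Then $J_k/J_{k+1}=\HH^*(Z_{k+1},Z_k)$, and this module has $\nu:=[x^k]\,\Pi_\Bbbk(\kappa)$ generators. The cells are $T$-stable, so $\HH^*_S(Z_{k+1},Z_k)$ is free over $\HH^*_S(\mathrm{pt})$ and reduces to this module. By Nakayama's lemma, it has $\nu$ generators over $\HH^*_S(G/B)$.

Let $\mathbb K$ be the fraction field of $\HH^*_S(\mathrm{pt})$. The localization theorem \cite[Ch.\ 3]{AP} states that restriction to the $S$-fixed locus becomes an isomorphism over $\mathbb K$. One component of $(G/B)^S$ is $G'/B'$, where $B'=B\cap G'$. It meets $Z_k$ in the union of its cells with $\kappa'(u)<k$. Let $J'_k$ denote the ideals defined by $\kappa'$. Then $\mathbb K\otimes J'_k/J'_{k+1}$ has $\nu$ generators over $\mathbb K\otimes\HH^*(G'/B')$, and hence $[x^k]\,\Pi_\Bbbk(\kappa')\le\nu$.
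\end{proof}

\subsection{Three centralizers}

\begin{prop}
\label{lowerprop}
Let $\kappa$ be the function {\em (\ref{kappa})}, and let $\beta$ be as in {\em (\ref{exact})}.

\smallskip\noindent
{\em (a)} In all three types, if $b>0$, then $\Pi_\Q(\kappa)\succeq q^\beta$.

\smallskip\noindent
{\em (b)} In type {\em C}, $\Pi_{\mathbb F_2}(\kappa)\succeq q^\beta(1+x)^{m-2\beta}$.

\smallskip\noindent
{\em (c)} In types {\em B} and {\em D}, if $b>0$, then $\Pi_{\mathbb F_2}(\kappa)\succeq(1+2x)^{\min(b,m)}$.
\end{prop}
\begin{proof}
Let $t_1,\ldots,t_n$ be the standard coordinates on $T$. In each case we choose a subgroup $S$ and apply Lemma \ref{loclem}.

(a) Choose $\beta$ disjoint triples $\{i,r,s\}$ with $i\le b\le a<r<s$. Define $S$ by the equations $t_i=t_r=t_s^{-1}$ for each triple. Then $G'$ is the product of $\GL_3^\beta$ and a torus. The Weyl group of one factor permutes $\{-s,i,r\}$, with simple reflections $(-s,i)$ and $(i,r)$. An element of this group contributes $1$ to $\kappa$ if it moves $r$, and another $1$ if it moves $-s$. Its total contribution is therefore the smaller of $2$ and its length in this group. The Betti numbers of $\GL_3/B$ are $1,2,2,1$, so the factor has polynomial $1+2x+2x^2=q$.

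(b) Divide $\{1,\ldots,n\}$ into $\beta$ such triples and singletons. Let $S$ consist of the sign vectors which are constant on each block. Then $G'=\Sp_6^\beta\times\Sp_2^{n-3\beta}$. On each $\Sp_6$, the function $\kappa$ restricts to (\ref{kappa}) with $(n,a,b)=(3,1,1)$, whose polynomial is at least $q$ by (a). Each of the $m-2\beta$ singletons greater than $a$ contributes $1+x$, and the other singletons contribute $1$.

(c) Define $S$ as in (b), using the pairs $\{i,a+i\}$ for $i\le\min(b,m)$ and singletons. Then $G'$ is the product of $\SO_4^{\min(b,m)}$ and a torus. On the Weyl group of each $\SO_4$, the function $\kappa$ equals $0$ at the identity and $1$ elsewhere. The flag variety of $\SO_4$ is $\mathbb P^1\times\mathbb P^1$, so this factor contributes $1+2x$.
\end{proof}

\section{The number of relations}
\label{number}

\subsection{Schubert varieties defined by one condition}
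\label{onecond}
Let $F'$ be the $T$-stable complement of $F$ in $V$. The union of the $\Omega^u$ with $\kappa(u)<k$ is the locus of flags with
\begin{equation}
\label{onelocus}
\dim(E_m\cap F')>m-k.
\end{equation}
This locus is the image of a bundle over the variety of isotropic $(m-k+1)$-planes in $F'$. If $b>0$, the base is a Grassmannian and the fiber is irreducible. In type C the base and fiber are also irreducible when $b\le0$, since every such plane then lies in a Lagrangian subspace of $F'$. In these cases (\ref{onelocus}) is a Schubert variety $\Omega^w$, and $N_\Bbbk(w)=\mu_\Bbbk(k,a,b)$.

\begin{thm}
\label{exactthm}
Let $G=\Sp_{2n}$, $1\le k\le m\le n$, and $|b|\le n-m$. If $\Omega^w$ is the Schubert variety {\em (\ref{onelocus})}, then
\[
N_\Z(w)=N_{\mathbb F_2}(w)=[x^k]\,(1+2x+2x^2)^\beta(1+x)^{m-2\beta}
=\sum_r\binom\beta r\binom{m-2r}{k-2r},
\]
where $\beta=\min(\max(b,0),\lfloor m/2\rfloor)$.
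\end{thm}
\begin{proof}
Combine Propositions \ref{upperprop}(a) and \ref{lowerprop}(b). The last expression comes from writing $q=(1+x)^2+x^2$.
\end{proof}

\subsection{Arbitrary Schubert varieties}
Let $\mu_\Bbbk(a,b)$ be the maximum of $\mu_\Bbbk(k,a,b)$ over $k$, and over the choices of families in type D.

\begin{lemma}
\label{redlem}
For every $w\in W_n$, we have $N_\Bbbk(w)\ll\sum_{|b|\le a<n}\mu_\Bbbk(a,b)$.
\end{lemma}
\begin{proof}
For simple reflections $s,s'$, let $U(s,s')$ be the union of the double cosets $W_{s'}uW_s$ whose minimal element is not below $w$. This is an upper set. If $v$ is minimal among the elements not below $w$, then $v$ and $v^{-1}$ are Grassmannian \cite[Lemma 2.1]{RWY}. Hence $\{u\mid u\not\le w\}$ is the union of the $U(s,s')$.

Let $s$ and $s'$ correspond to isotropic subspaces of dimensions $n-a$ and $n-b$. By (\ref{inverse}), we may assume that $0\le b\le a$ when bounding $\mu_\Bbbk(U(s,s'))$. If $b=0$, the double cosets form a chain indexed by $\dim(E\cap F)$, and $U(s,s')$ is empty or given by one rank condition.

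Suppose that $b\ge1$. The double cosets are the $W_{s'}$-orbits on the signed sets $\{u_{a+1},\ldots,u_n\}$. Let $j$ count the entries less than $-b$, and let $k$ count the entries at most $b$. These are the functions (\ref{kappa}) for $(a,-b)$ and $(a,b)$. The pair $(j,k)$ determines the orbit, except that in type D there are two orbits when $k=j+b$.

If $k<\min(m,j+b)$, we can raise $k$ by one: replace an entry greater than $b$ by a value in $[-b,b]$, of either sign, whose absolute value is unused. If $j<k$, we can raise $j$ by one: replace an entry in $[-b,b]$ by a value less than $-b$ whose absolute value is unused. Such a value exists because $a\ge b$. Both moves are given by reflections, so they go up in the Bruhat order. Consequently, double cosets with different pairs $(j,k)$ are ordered componentwise. Two with the same pair are exchanged by the diagram automorphism, and are therefore incomparable.

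Let $(j,k)$ be the pair belonging to $w$. Then $U(s,s')$ is the union of the sets given by the rank conditions $(j+1,a,-b)$ and $(k+1,a,b)$, together with the other double coset with pair $(j,k)$, if there is one. That double coset is minimal among those satisfying the rank condition $(k,a,b)$. The subquotient of $\HH^*(G/B)$ which it indexes is thus a quotient of the ideal of this condition. We conclude that $\mu_\Bbbk(U(s,s'))\le\mu_\Bbbk(a,-b)+2\mu_\Bbbk(a,b)$.
\end{proof}

\begin{thm}
\label{mainthm}
Let $\Bbbk$ be $\Z$ or a field, and let $\gamma$ be as in {\em (\ref{main})}. There are absolute constants $c,c'>0$ such that, for all $n\ge3$,
\[
c\,\frac{\gamma^n}{\sqrt n}\le\max_{w\in W_n}N_\Bbbk(w)\le c'\,\frac{\gamma^n}{\sqrt n}.
\]
\end{thm}
\begin{proof}
For the lower bounds, we apply Proposition \ref{lowerprop} and (\ref{llt}) to the Schubert varieties of \S\ref{onecond}. Part (a) with $a=b=\lfloor n/3\rfloor$ gives $\gamma=\sqrt[3]5$. Part (b) with $a=b=0$ gives $\gamma=2$. Part (c) with $a=b=\lfloor n/2\rfloor$ gives $\gamma=\sqrt3$.

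For the upper bounds we estimate the sum in Lemma \ref{redlem}. In type C, Proposition \ref{upperprop}(a) and (\ref{llt}) give
\[
\mu_\Z(a,b)\ll2^m(5/4)^a/\sqrt m=2^n(5/8)^a/\sqrt{n-a}.
\]
There are $2a+1$ values of $b$ for each $a$, so the sum is $\ll2^n/\sqrt n$. If $2\in\Bbbk^\times$, the cohomology rings of types B and C are isomorphic, with Schubert classes agreeing up to powers of $2$. It therefore remains to treat types B and D.

Since $5/3<\sqrt[3]5\le\gamma$, the terms with $b\le0$ contribute negligibly, and so does the first term of (\ref{bound1}). Put $a_0:=n/3$ if $2\in\Bbbk^\times$, and $a_0:=n/2$ otherwise. In both cases we have
\[
(5/3)^m(9/5)^a=\gamma^n(27/25)^{a-a_0}\quad\text{and}\quad
\theta^m=\gamma^n\theta^{a_0-a}.
\]
For $a\le a_0$ we use (\ref{bound1}). For $a\ge a_0$ we bound the smaller of (\ref{bound2}) and the second term of (\ref{bound1}) by their geometric mean. For all $0<b\le a$, this gives
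\[
\mu_\Bbbk(a,b)\ll(5/3)^n+\gamma^n\,\frac{(25/27)^{|a-a_0|+a-b}}{\sqrt{\min(b,m)}}.
\]
If $\min(b,m)<n/4$, then $|a-a_0|+a-b\ge n/12$, so these terms are also negligible. The remaining terms are bounded by a convergent double geometric series, whose sum is $\ll\gamma^n/\sqrt n$.
\end{proof}

\end{document}
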